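# Fundamental limit of signal detection in unknown colored noise, with or without an invertible noise sample covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-sensor array records $m$ snapshots that may contain a signal and $N$ snapshots that contain only noise. The noise covariance is unknown. Nadakuditi and Silverstein found the signal strength at which a sample generalized eigenvalue leaves the noise spectrum. Their analysis needs $N>n$, and they posed the limit of detection with a singular noise sample covariance matrix as an open problem.

We determine the limit for all detectors that control the false alarm rate and have no prior knowledge of how the noise and signals are oriented. The result holds for all limiting ratios $n/m$ and $n/N$, any fixed number of signals, real or complex Gaussian data, and general noise spectra satisfying a mild condition that excludes outliers. The spectral data of the noise and signals determine an explicit matrix $\mathcal D$. Reliable detection is possible if and only if the largest eigenvalue of $\mathcal D$ is at least one. Below this threshold we obtain the exact optimal receiver operating characteristic in terms of $\det(I-\mathcal D)$.

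Above the threshold, one algorithm succeeds without knowing the noise spectrum, the signals or their number, and its false alarm guarantee holds at every sample size. A closed-form example shows that the true threshold can lie strictly below the generalized eigenvalue threshold, and that it passes smoothly through $N=n$.

**Index Terms:** signal detection, colored noise, random matrices, singular sample covariance matrix, power envelope.

## I. Introduction

The standard way to look for a signal in colored noise is to whiten the data with a covariance estimate built from noise-only snapshots, and then to inspect the largest eigenvalues. Nadakuditi and Silverstein [1] showed that in high dimensions this reveals a signal exactly when its eigen-SNR exceeds a threshold depending only on $n/m$ and $n/N$. The threshold diverges as $N$ decreases to $n$. Their paper closes by asking for the statistical limit when the covariance estimate is singular.

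Whitening is now well understood. Wang and Yao [2] obtained the fluctuations of the outlying generalized eigenvalues. For one signal and $n\le\min(m,N)$, Johnstone and Onatski [3] found the best power attainable from all the generalized eigenvalues together. The problem with known noise covariance was solved by Onatski, Moreira and Hallin [4].

Less is known about other detectors, although they become necessary when snapshots are scarce: the largest generalized eigenvalue loses its power at $N=n$ [5]. Li [6] analyzed a diagonally loaded largest root test for the related linear model, allowing a singular covariance estimate. Robinson and Latimer [7] optimized over nonlinear shrinkage rules for detecting a shift in the mean. These results concern particular families of statistics and do not bound all detectors. For estimating a spike in rotationally invariant noise with a general spectrum, information-theoretic limits have been predicted by the replica method [8], [9].

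This paper gives matching upper and lower bounds for the detection problem of [1]. The deciding quantity is how unevenly the energy of the signal waveforms is spread over the eigenvectors of the Gram matrix of all $m+N$ snapshots. Generalized eigenvalues register only the division of this energy between the range and the kernel of that matrix. An optimal detector uses the whole distribution.

The main difficulty is the converse. The unknown noise eigenvectors form a nuisance parameter of dimension of order $n^2$, and the likelihood is a full-rank matrix integral. We avoid evaluating it by proving an entropy inequality, Lemma 7. It shows that, given the sample eigenvalues, rotating sample eigenvectors with nearby eigenvalues costs little relative entropy. Local rotational invariance of this kind is a familiar heuristic in physics [10]. An interpolation inequality then rules out a discontinuous transition, for any fixed number of signals.

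Several other ingredients are borrowed. We use the truncated second moment method [11], [12], and the idea of accounting for a second moment by cycle statistics [13], [14]. Our energy profile is related to the eigenvector formula of Ledoit and Péché [15], and our resolvent estimates are a simple Gaussian form of the anisotropic local law [16]. For one signal, the criterion has the same form as the weak recovery threshold in phase retrieval [17].

Section II sets up the problem. Section III states the limit and compares it with that of [1]. Section IV describes the algorithm, Section V concludes, and Section VI contains the proofs.

## II. Problem formulation

The data are real ($\beta=1$) or circular complex ($\beta=2$). A *rotation* is an orthogonal or unitary matrix, respectively. A star denotes the adjoint and a bar denotes entrywise conjugation.

Put $M=m+N$ and collect the independent snapshots in an $n\times M$ matrix $W$. Its first $m$ columns have law $\mathcal N_n(0,\Sigma+AA^*)$, and its last $N$ columns have law $\mathcal N_n(0,\Sigma)$. The $n\times k$ matrix $A$ incorporates the signal covariance. Neither $\Sigma$ nor $A$ is known.

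A *detector* is a function $\varphi(W)\in[0,1]$, the probability of declaring a signal. It has *level* $\alpha$ if $\mathbb E\varphi\le\alpha$ whenever $A=0$, whatever the positive definite noise covariance. Write $P_D(\varphi;\Sigma,A)$ for its detection probability.

A detector designed for one known direction could project onto that direction and detect any signal of fixed strength. To express that directions are unknown, we average over a Haar distributed rotation $U$ of the sensor space:

$$
P_{\rm av}(\varphi)=\int P_D(\varphi;U\Sigma U^*,UA)\,dU,\qquad
P_n^*(\alpha)=\sup_{\varphi\text{ of level }\alpha}P_{\rm av}(\varphi).
$$

The supremum allows detectors designed with full knowledge of $(\Sigma,A)$ up to $U$. Detectors based on generalized eigenvalues, diagonal loading, pseudoinverses or eigenvalue shrinkage are unaffected by $U$, so for them $P_{\rm av}=P_D$.

Let $\sigma_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $\Sigma$.

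**Assumption 1.** The number $k$ is fixed, $n/m\to c\in(0,\infty)$ and $n/N\to c_1\in(0,\infty)$. All $\sigma_j$ lie in a fixed compact set $\mathcal K\subset(0,\infty)$, and, weakly,

$$
\frac1n\sum_j\delta_{\sigma_j}\to H,\qquad \sum_jA^*e_je_j^*A\,\delta_{\sigma_j}\to\omega .
$$

Thus $H$ is the noise spectrum, and the $k\times k$ matrix measure $\omega$ records the signal power at each noise level. Set $\gamma=\lim n/M$ and $\rho=\lim m/M$, so that $(1-\rho)/\rho=c/c_1$. Define

$$
Z(w)=w-\gamma w\int\frac{\sigma\,dH(\sigma)}{\sigma-w},\qquad
g(w)=\gamma\int\frac{\sigma^2\,dH(\sigma)}{|\sigma-w|^2}\in(0,\infty].
$$

For $w$ outside the support of $H$ these satisfy

$$
\operatorname{Im}Z(w)=(1-g(w))\operatorname{Im}w. \tag{1}
$$

The next assumption is used only for the converse.

**Assumption 2.** $g>1$ on $\mathcal K$.

The function $g$ is the one that locates the phase transition in [1], and the assumption ensures that the noise itself has no spike at or beyond that transition. It holds whenever $\epsilon^{-2}H([t-\epsilon,t+\epsilon])\to\infty$ as $\epsilon\downarrow0$ for each $t\in\mathcal K$. Examples are finitely many noise levels, each with multiplicity proportional to $n$, and spatially stationary noise with a positive Lipschitz spectral density. It places no restriction on $A$.

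## III. Main result

We work with the $M\times M$ Gram matrix $K=W^*W/M$.

**Theorem 1.** *Let Assumption 1 hold. For each $z\in\mathbb C^+$ the equation $Z(w)=z$ has a unique solution $w(z)\in\mathbb C^+$. The empirical eigenvalue distribution of $K$ converges to the probability measure $\mu$ with*

$$
\int\frac{d\mu(x)}{x-z}=-\frac1{w(z)}.
$$

*This measure has mass $(1-\gamma)_+$ at zero and no other atoms. There is also a positive semidefinite $k\times k$ matrix measure $\nu$, of total mass $I$, with*

$$
\int\frac{d\nu(x)}{x-z}=F(w(z)),\qquad
F(w)=-\frac1w\Big(I+\rho\int\frac{d\omega(\sigma)}{\sigma-w}\Big)^{-1}. \tag{2}
$$

*Proof.* The statements about $\mu$ are in [18], [19]; a perturbation of rank $k$ does not affect the limit. The measure $\nu$ is constructed in Section VI-A. ∎

The construction shows that $\nu$ is the limiting distribution of the energy of the normalized signal waveforms over the spectrum of $K$. A waveform unrelated to the data would have distribution $\mu$.

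If $d\nu=\Psi\,d\mu$ with $\Psi\in L^2(\mu)$, define the Hermitian $k^2\times k^2$ matrix

$$
\mathcal D=\frac c{c_1}\int(\Psi-I)\otimes\overline{(\Psi-I)}\,d\mu,\qquad \Delta=\lambda_{\max}(\mathcal D). \tag{3}
$$

Otherwise put $\Delta=\infty$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 2.** *Let Assumption 1 hold and fix $\alpha\in(0,1)$.*

*(i) If $\Delta\ge1$, then $P_n^*(\alpha)\to1$.*

*(ii) If $\Delta<1$ and Assumption 2 holds, then*

$$
P_n^*(\alpha)\to\Phi(\mathsf d-z_\alpha),\qquad
\mathsf d=\Big(-\frac\beta2\log\det(I-\mathcal D)\Big)^{1/2}. \tag{4}
$$

*In both cases the limit is attained by detectors that depend only on $K$, and so have the same detection probability in every orientation.*

*Proof.* See Section VI-F. ∎

Letting $\alpha\downarrow0$ in (4) gives a strong form of impossibility. When $\Delta<1$, any detector whose false alarm probability vanishes also has vanishing detection probability, for all but a vanishing fraction of orientations.

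For one signal, the criterion for reliable detection is a comparison between a chi-squared divergence and the ratio of the sample sizes:

$$
\chi^2(\nu\,\|\,\mu)\ \ge\ \lim\frac mN .
$$

If $\omega$ is diagonal, so is $\mathcal D$, and $\Delta$ is the largest of the $k$ single-signal values. In general (3) couples the signals.

### A. Comparison with the generalized eigenvalue threshold

Let $k=1$, and let $\theta=\int\sigma^{-1}d\omega$ be the eigen-SNR. For $c_1<1$ the threshold of [1] can be written as

$$
1+\theta>\mathrm T(c,c_1)=\frac{1+\sqrt{c+c_1-cc_1}}{1-c_1}.
$$

**Corollary 1.** *Let Assumption 1 hold with $k=1$.*

*(a) If $\gamma<1$, then*

$$
\Delta\ge\Delta_F:=\frac{c+c_1-cc_1}{c_1^2}\Big(\frac{\rho\theta}{1+\rho\theta}\Big)^2,
$$

*with equality if and only if $\nu$ is proportional to $\mu$ on $(0,\infty)$. For $c_1<1$, the condition $\Delta_F>1$ is equivalent to $1+\theta>\mathrm T(c,c_1)$. For $c_1\ge1$, one has $\Delta_F<1$ at every SNR.*

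*(b) For all $c$ and $c_1$, if $\rho\,\omega(\mathbb R)\ge(1+\sqrt\gamma)\max\mathcal K$, then $\Delta=\infty$.*

*Proof.* (a) Letting $z\to0$ in (2) gives $\nu(\{0\})=(1-\gamma)/(1+\rho\theta)$. The Cauchy–Schwarz inequality on $(0,\infty)$ gives the bound and its equality case. The remaining claims follow from $c+c_1-cc_1-c_1^2=(c+c_1)(1-c_1)$.

(b) The function $1+\rho\int(\sigma-t)^{-1}d\omega$ is negative at $t=(1+\sqrt\gamma)\max\mathcal K$ and tends to one at infinity. It therefore vanishes at a larger point, where $g\le1$. Lemma 4 applies. ∎

The generalized eigenvalue threshold is thus what our criterion becomes when all positive eigenvalues of $K$ are merged into one class. Part (b) shows that the true threshold is finite even when $m+N<n$.

### B. Implications for array processing

The following family can be solved in closed form. Let $H$ be the law of the reciprocal of a Marčenko–Pastur variable with ratio $\kappa\in[0,1)$. The case $\kappa=0$ is white noise, and larger $\kappa$ means more strongly colored noise. Take $\mathcal K=\operatorname{supp}H$, so that Assumption 2 holds. Let $d\omega=\theta\sigma\,dH$, which describes one signal whose whitened direction is generic.

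Put $t=\rho\theta$ and $u(z)=\int\sigma(\sigma-w(z))^{-1}dH$. The Marčenko–Pastur equation gives

$$
(\kappa z+\gamma)u^2+\big((1-\kappa)z-1-\gamma\big)u+1=0,\qquad
F=\frac{\gamma u-1}{z(1+tu)}.
$$

The factor $1+tu$ vanishes at or beyond the right edge of $\mu$ exactly when $t^2\ge\gamma+\kappa(1+t)^2$. In that case $\Delta=\infty$ by Lemma 4. Otherwise, taking imaginary parts gives

$$
\Psi(x)=\frac{(1+t/\gamma)(\kappa x+\gamma)}{(\kappa-(1-\kappa)t)x+(1+t)(\gamma+t)} .
$$

Now $\int\Psi^2d\mu=\int\Psi\,d\nu$ can be read from (2) at the pole of $\Psi$, where $u$ is the root of the quadratic other than $-1/t$. The result, extended by continuity when there is no pole, is

$$
\Delta=\frac c{c_1}\cdot\frac{(\gamma+\kappa-\gamma\kappa)\,t^2}{\gamma\,\big(\gamma+\kappa(1+t)^2-t^2\big)}.
$$

Rearranging, reliable detection is possible if and only if

$$
1+\theta\ge\mathrm T(c,\tilde c_1),\qquad \tilde c_1=\frac{\kappa c_1}{\kappa+c_1}. \tag{5}
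$$

In this family the best threshold is the one that whitening would achieve with $n/\kappa$ additional noise-only snapshots. Table I evaluates (5).

**Table I.** Critical eigen-SNR for $c=2$ and $\kappa=1/4$ (noise condition number 9). With known $\Sigma$ it would be $1.41$.

| $N/n$ | Generalized eigenvalues [1] | All detectors, by (5) |
|---|---|---|
| $3$ | $2.44$ | $1.76$ |
| $1$ | $\infty$ | $1.93$ |
| $1/2$ | not applicable | $2.00$ |
| $1/4$ | not applicable | $2.04$ |

## IV. An algorithm that reaches the limit

Let $\Pi$ be the projection onto the first $m$ of the $M$ coordinates. For an $M\times M$ matrix $G$, write $G^\circ=G-M^{-1}(\operatorname{tr}G)I$. For a polynomial $p(x)=\sum_jp_jx^j$ with Hermitian $r\times r$ coefficients, real when $\beta=1$, define the real statistics

$$
T_\ell(p)=\operatorname{tr}\Big[\Big(\sum_j\bar p_j\otimes(K^j)^\circ\,\Pi^\circ\Big)^{\ell}\Big],\qquad\ell\ge1. \tag{6}
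$$

When there is no signal, $WO$ has the same law as $W$ for every rotation $O$. Given its eigenvalues, $K$ is then distributed as $O^*KO$ with $O$ Haar, whatever $\Sigma$ is. The statistics (6) can therefore be calibrated exactly, as in a rotation test [20].

Fix an enumeration $p^{(1)},p^{(2)},\dots$ of all such polynomials, of all sizes $r$, whose entries have rational real and imaginary parts. Fix any sequence of integers $\ell_n\to\infty$.

> **Algorithm 1**
>
> Input: the snapshots $W$ and a level $\alpha$.
>
> 1. Form $K=W^*W/M$.
> 2. Compute $T_\ell(p^{(j)})$ for $1\le j,\ell\le\ell_n$.
> 3. For each $(j,\ell)$, find the upper $\alpha/[j(j+1)\ell(\ell+1)]$ quantile of the same statistic when $K$ is replaced by $O^*KO$, with $O$ Haar.
> 4. Declare a signal if some statistic strictly exceeds its quantile.

**Theorem 3.** *Algorithm 1 has level $\alpha$ for all $n,m,N$. Under Assumption 1, its detection probability tends to one whenever $\Delta>1$.*

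*Proof.* The levels in step 3 sum to at most $\alpha$. The second claim is proved in Section VI-F. ∎

Below the threshold, (4) is attained by calibrating $\sum_\ell T_\ell(p)/(\ell\rho^\ell)$ in the same way, with $p$ approximating $\Psi$ and a slowly growing number of terms. That choice of $p$ uses $(H,\omega)$, but a wrong choice affects only the detection probability.

## V. Conclusion

The limit of detection in unknown colored noise is set by the matrix $\mathcal D$ in (3). It depends on the noise spectrum and on how the signals are placed within it, and it is indifferent to whether the noise sample covariance matrix can be inverted. The threshold can be reached without knowing any of these quantities.

Our converse concerns Gaussian data and a fixed number of signals, and Assumption 2 excludes isolated strong interferers. Algorithm 1 was designed for its asymptotic guarantee. Selecting a short list of polynomials that works well at practical array sizes is a separate question.

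## VI. Appendix

Assumption 1 holds throughout. The letter $C$ denotes positive constants independent of $n$, and "w.h.p." means with probability tending to one. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\operatorname{Im}G=(G-G^*)/2i$, and $X_i$ for the $i$th row of $X$. The Hanson–Wright, Hoeffding and spherical concentration inequalities are used in their standard forms [21].

### A. Mathematical preliminaries

We first reduce the problem to one about a random subspace. For a Hermitian $k\times k$ matrix $B$ with $0<B<I$, put

$$
\Sigma_B=\Sigma+ABA^*,\qquad b=\Sigma_B^{-1/2}AB^{1/2}.
$$

Then $I-b^*b=(I+B^{1/2}A^*\Sigma^{-1}AB^{1/2})^{-1}\ge I/C$. Let $\Xi$ and $\Xi_0$ be independent standard Gaussian matrices of sizes $M\times n$ and $M\times k$, and set

$$
W_0=\Sigma_B^{1/2}\Xi^*,\qquad S=\Xi b+\Xi_0(I-b^*b)^{1/2}.
$$

Computing covariances shows that $S$ is standard Gaussian. It also shows that $W_0-AB^{1/2}S^*$ is independent of $S$ and has independent $\mathcal N_n(0,\Sigma)$ columns.

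Let $\mathbb Q_B$ be the law of $UW_0O$, with $U$ and $O$ independent Haar rotations. Define $\mathbb P_B$ in the same way, except that $O$ is uniform among the rotations whose first $m$ columns span a space containing the columns of $S$.

Choose a singular value decomposition $W_0=\sqrt M\,U_0DV^*$ uniformly among those with decreasing singular values, with $U_0$ and $V$ square. Put

$$
\Lambda=D^*D=\operatorname{diag}(\lambda_i),\qquad Y=V^*S,\qquad X=Y(Y^*Y)^{-1/2}.
$$

Thus $X$ is a *frame*, meaning an $M\times k$ matrix with orthonormal columns. Let $E$ be the span of the first $m$ columns of $V^*O$.

**Lemma 1.**

*(a) Every level $\alpha$ detector satisfies $\mathbb E_{\mathbb Q_B}\varphi\le\alpha$.*

*(b) There is a random $B$, tending to $\rho I$ in probability, such that $P_{\rm av}(\varphi)=\mathbb E\,\mathbb E_{\mathbb P_B}\varphi$ for all $\varphi$.*

*(c) Given $(\Lambda,X)$, the $m$-dimensional space $E$ is uniform under $\mathbb Q_B$, and uniform among the spaces containing $X$ under $\mathbb P_B$. Given $(\Lambda,E)$, the data have the same law in both cases. The pair $(K,\Pi)$ is simultaneously conjugate to $(\Lambda,P_E)$, where $P_E$ projects onto $E$.*

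*Proof.* The law $\mathbb Q_B$ is a mixture of signal-free laws, which gives (a). For (c), write the data as $\sqrt M(UU_0)D(V^*O)$. The factor $UU_0$ is Haar and independent of the other factors. Given $(\Lambda,E)$, the factor $V^*O$ is uniform among the rotations whose first $m$ columns span $E$.

For (b), let $G_1,G_2$ be independent standard $k\times k$ Wishart matrices with $m$ and $N$ degrees of freedom. The matrix beta variable $B=(G_1+G_2)^{-1/2}G_1(G_1+G_2)^{-1/2}$ is independent of $G_1+G_2$ [22], and tends to $\rho I$. Hence $B^{1/2}S^*SB^{1/2}$ has the same eigenvalue law as $G_1$. Both laws are invariant under conjugation by rotations, so they coincide. Now

$$
W_0O=(W_0-AB^{1/2}S^*)O+A\,(O^*SB^{1/2})^* .
$$

The first term is noise with covariance $\Sigma$, independent of $(B,S,O)$. The last $N$ rows of $O^*SB^{1/2}$ vanish. Its first $m$ rows have a law invariant under left rotations and a Wishart Gram matrix, so they are standard Gaussian. This is the model of Section II. ∎

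By (b), it suffices to prove our bounds for $\mathbb P_B$ along every deterministic sequence $B\to\rho I$. We fix such a sequence and drop the subscript from $\mathbb P$ and $\mathbb Q$.

Choose coordinates in which $\Sigma_B=\operatorname{diag}(t_j)$, and let $\xi_j$ be the columns of $\Xi$. Then

$$
K_0:=V\Lambda V^*=\frac1M\sum_jt_j\xi_j\xi_j^* .
$$

Fix $L$ such that $\|K_0\|\le L-1$ w.h.p. Define

$$
\mu_n=\frac1M\sum_i\delta_{\lambda_i},\qquad
\nu_n=\frac1M\sum_iY_i^*Y_i\,\delta_{\lambda_i},\qquad
\varpi_n=(I-b^*b)\delta_0+\sum_jb_j^*b_j\,\delta_{t_j}.
$$

The Woodbury identity gives, for $w\in\mathbb C^+$,

$$
F_n(w):=\int\frac{d\varpi_n(t)}{t-w}
=-\frac1w\big(I+B^{1/2}A^*(\Sigma-w)^{-1}AB^{1/2}\big)^{-1}\to F(w). \tag{7}
$$

So $\varpi_n$ converges weakly to a measure $\varpi$ with Stieltjes transform $F$.

Let $\mathfrak m_n$ be the Stieltjes transform of $\mu_n$. For $z=x+i\eta$ put

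$$
\hat w=-\frac1{\mathfrak m_n(z)},\qquad
\Gamma_{jl}=\frac1M\xi_j^*(K_0-z)^{-1}\xi_l,\qquad
\epsilon_\eta=\frac{\log^2M}{\sqrt{M\eta}},
$$

$$
e(z)=\int\frac{d\nu_n(\lambda)}{\lambda-z}-F_n(\hat w),\qquad
\mathcal Z=\{|x|\le L,\ M^{-0.995}\le\eta\le1\}.
$$

**Lemma 2.** *Fix $\tau>0$. W.h.p., at every $z\in\mathcal Z$ where*

$$
|\hat w|\le1/\tau\quad\text{and}\quad\min_j|t_j-\hat w|\ge\tau, \tag{8}
$$

*one has*

$$
\max_{j,l}\Big|\Gamma_{jl}-\frac{\delta_{jl}}{t_j-\hat w}\Big|\le C\epsilon_\eta \tag{9}
$$

*and, uniformly, $Z(\hat w)=z+o(1)$. If $\mathcal E_z$ is the event that (8) and (9) hold at $z$, then*

$$
\mathbb E\big[\|e(z)\|^2;\mathcal E_z\big]\le C\epsilon_\eta^2\big(1+\mathbb E\operatorname{Im}\mathfrak m_n(z)\big). \tag{10}
$$

*Proof.* For $j\ne l$, let $G$ be the resolvent of $K_0$ with its $j$th and $l$th terms removed. Put $R=M^{-1}[\xi_j\ \xi_l]^*G[\xi_j\ \xi_l]$. Interlacing gives $|M^{-1}\operatorname{tr}G-\mathfrak m_n|\le C/(M\eta)$, and $\|G\|_F^2=\eta^{-1}\operatorname{Im}\operatorname{tr}G$. By the Hanson–Wright inequality,

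$$
\|R-\mathfrak m_nI\|\le C\epsilon_\eta(1+|\mathfrak m_n|)
$$

outside an event of probability at most $Ce^{-\log^2M/C}$. A union bound over $j,l$ and a polynomially fine net makes this simultaneous on $\mathcal Z$.

Under (8) it follows that $R^{-1}=-\hat wI+O(\epsilon_\eta)$. The corresponding $2\times2$ submatrix of $\Gamma$ equals $(R^{-1}+\operatorname{diag}(t_j,t_l))^{-1}$, which proves (9). Inserting (9) into the identity

$$
1+z\mathfrak m_n=\frac1M\sum_jt_j\Gamma_{jj} \tag{11}
$$

and multiplying by $\hat w$ gives $Z(\hat w)=z+o(1)$.

For (10), the Stieltjes transform of $\nu_n$ is $M^{-1}S^*(K_0-z)^{-1}S$. The part not involving $\Xi_0$ is $b^*\Gamma b=\sum_{j,l}b_j^*\Gamma_{jl}b_l$, whose diagonal terms are controlled by (9). Changing the sign of any $\xi_j$ preserves $K_0$ and $\mathcal E_z$. The terms belonging to distinct pairs $\{j,l\}$, $j\ne l$, are therefore orthogonal on $\mathcal E_z$, and their sum has second moment at most $C\epsilon_\eta^2\|b\|_F^4$.

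Given $\Xi$, the terms involving $\Xi_0$ have mean $(I-b^*b)\mathfrak m_n$. Their variance is at most

$$
\frac C{M\eta}\big(\operatorname{Im}\mathfrak m_n+\operatorname{tr}\operatorname{Im}(b^*\Gamma b)\big).
$$

These estimates give (10). ∎

For fixed $z$, we have $\hat w\to w(z)\in\mathbb C^+$ by [18], so (8) holds w.h.p. for some $\tau$. By (7) and (10), $\nu_n$ converges weakly in probability to a measure $\nu$ satisfying (2). Since $Y^*Y/M\to I$, this completes the proof of Theorem 1. It also shows that, for continuous $f$,

$$
X^*f(\Lambda)X\to\int f\,d\nu\quad\text{in probability}. \tag{12}
$$

### B. Behavior of the trace statistics

We use the following case of second order freeness, proved in [23] for $\beta=2$ and in [24] for $\beta=1$. Let $\Lambda$ be deterministic and bounded with $\mu_n\to\mu$, and let $P$ be a uniformly random projection of rank $m$. Then traces of polynomials in $(\Lambda,P)$, minus their means, are asymptotically jointly Gaussian. For real polynomials $f_i,f_i'$, the limiting covariance of

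$$
\operatorname{tr}\prod_{i=1}^{\ell}\big(f_i(\Lambda)^\circ P^\circ\big)
\quad\text{and}\quad
\operatorname{tr}\prod_{i=1}^{\ell'}\big(f'_i(\Lambda)^\circ P^\circ\big),
$$

with the second variable conjugated, is

$$
\delta_{\ell\ell'}\,(\rho(1-\rho))^\ell\sum_{s}\prod_{i=1}^\ell\operatorname{Cov}_\mu\big(f_i,f'_{s(i)}\big). \tag{13}
$$

Here $s$ runs over the $\ell$ cyclic shifts when $\beta=2$, and over the $\ell$ shifts and $\ell$ reflections when $\beta=1$.

Write $p^\circ=p-\int p\,d\mu$ and $\widetilde T_\ell=T_\ell-\mathbb E_{\mathbb Q}[T_\ell\mid\Lambda]$.

**Lemma 3.** *For fixed $p$, any finitely many of the $\widetilde T_\ell(p)$ converge jointly to independent normal variables. Their laws are $\mathcal N(0,v_\ell)$ under $\mathbb Q$ and $\mathcal N(a_\ell,v_\ell)$ under $\mathbb P$, where*

$$
v_\ell=\frac{2\ell}\beta(\rho(1-\rho))^\ell\operatorname{tr}\Big[\Big(\int p^\circ\otimes\overline{p^\circ}\,d\mu\Big)^{\ell}\Big],\qquad
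a_\ell=(1-\rho)^\ell\operatorname{tr}\Big[\Big(\int d\nu\otimes\overline{p^\circ}\Big)^{\ell}\Big].
$$

*The convergence also holds conditionally on $\Lambda$, in probability.*

*Proof.* By passing to subsequences, we may condition on a sequence $(\Lambda,X)$ for which $\|\Lambda\|\le L$, $\mu_n\to\mu$ and (12) holds. Expand (6) into words. The coefficients $\overline{\operatorname{tr}(p_{j_1}\cdots p_{j_\ell})}$ are invariant under cyclic shifts, and also under reflections when $\beta=1$. The statement under $\mathbb Q$ therefore follows from (13).

Let $E_0$ be uniform, with projection $P$. Then $\operatorname{span}X\oplus(E_0\cap X^\perp)$ has the law of $E$ under $\mathbb P$. Its projection is $P_1=P-PX(X^*PX)^{-1}X^*P+XX^*$. Since $X^*PX\to\rho I$,

$$
P_1-P=(1-\rho)XX^*-P^\circ XX^*-XX^*P^\circ-\rho^{-1}P^\circ XX^*P^\circ, \tag{14}
$$

up to a matrix of bounded rank whose norm tends to zero in probability.

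We claim that, for bounded deterministic vectors $u,v$ and bounded deterministic traceless matrices $G_i$,

$$
u^*P^\circ G_1P^\circ\cdots G_rP^\circ v\to0\quad\text{in probability},\qquad r\ge0. \tag{15}
$$

We use the conditioning argument familiar from [25]. Write $P^\circ=O\Pi^\circ O^*$ and apply the factors to $v$ one at a time, revealing $O$ only on the vectors encountered. Conditionally, $O$ is a uniform isometry between the orthogonal complements of the revealed vectors.

Suppose the current vector is asymptotically orthogonal to those already revealed on its side. Its image under $O$ or $O^*$ then has, up to $o(1)$, a uniform direction in a subspace of bounded codimension. The next traceless factor sends this image to a vector asymptotically orthogonal to it and to all earlier vectors. By induction the last image is also of this uniform kind, so it is asymptotically orthogonal to $u$. This proves (15).

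Insert (14) into $\operatorname{tr}\prod_i(f_i(\Lambda)^\circ P_1^\circ)$ and expand. A term containing $XX^*$ is the trace of a product of $k\times k$ matrices of the form $X^*(\cdots)X$. By (15), it vanishes in the limit if any $P^\circ$ remains. Thus replacing $P$ by $P_1$ changes the trace by

$$
(1-\rho)^\ell\operatorname{tr}\prod_i\int f_i^\circ\,d\nu+o(1)
$$

in probability. Summing over words gives $a_\ell$. ∎

### C. Support of the population eigenvalues and a local law

**Lemma 4.** *If $\Delta<\infty$, then $F$ has no pole at any $t_0\in(0,\infty)\setminus\mathcal K$ with $g(t_0)\le1$. If Assumption 2 also holds, there is a compact set $\mathcal K'$, with $\mathcal K\subset\mathcal K'\subset\{t>0:g(t)>1\}$, that contains every $t_j$ for all large $n$.*

*Proof.* For $0<y\le1$ put $w_y=t_0+iy$ and $z_y=Z(w_y)$. Then $1-g(w_y)\ge g(t_0)-g(w_y)\ge y^2/C$. By (1) and uniqueness, $z_y\in\mathbb C^+$ and $w(z_y)=w_y$. Hence

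$$
\int\frac{d\mu(x)}{|x-z_y|^2}=\frac{\operatorname{Im}(-1/w_y)}{\operatorname{Im}z_y}
=\frac1{|w_y|^2(1-g(w_y))}\le\frac C{y^2}.
$$

The functions $y/(x-z_y)$ are thus bounded in $L^2(\mu)$. As $y\downarrow0$ they tend to zero except possibly at $x_0=Z(t_0)$.

This point is not an atom of $\mu$. Indeed, the only possible atom is at zero, when $\gamma<1$, and in that case Cauchy–Schwarz gives $x_0\ge t_0(1-\sqrt{\gamma g(t_0)})>0$. So the functions tend weakly to zero, and

$$
yF(w_y)=\int\frac{y\,\Psi(x)}{x-z_y}\,d\mu(x)\to0.
$$

This excludes a pole.

The set $\{g>1\}$ is open, by Fatou's lemma, and the $t_j$ stay in a compact subset of $(0,\infty)$. If the second claim failed, eigenvalues of $\Sigma_B$ would converge along a subsequence to some $t_0>0$ with $g(t_0)\le1$, so $t_0\notin\mathcal K$. These eigenvalues are zeros of $\det(I+B^{1/2}A^*(\Sigma-t)^{-1}AB^{1/2})$. The limiting determinant would vanish at $t_0$, and $F$ would have a pole there. ∎

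From here to the end of Section VI-E, Assumption 2 holds and $\Delta<1$.

**Lemma 5.** *On $\{|x|\le L,\ 0<\eta\le1\}$ the function $w$ is bounded, uniformly continuous and bounded away from $\mathcal K'$. Moreover, $\sup_{\mathcal Z}|\hat w-w|\to0$ in probability. Consequently, for some $\tau>0$, (8) and (9) hold throughout $\mathcal Z$ w.h.p.*

*Proof.* Let $\Omega$ be the closure of the range of $w$ on this rectangle. It is bounded because $Z(w)\sim w$ at infinity. By (1) and Fatou's lemma, $g\le1$ on $\Omega$, so $\Omega$ is disjoint from $\mathcal K'$. Choose $\tau$ so that the closed $\tau$-neighborhood $\Omega'$ of $\Omega$ lies in $\{|w|\le1/\tau\}$ and has distance at least $\tau$ from $\mathcal K'$.

For every $\delta\in(0,\tau/3]$ there is an $\epsilon\in(0,1)$ such that each curve in $\Omega'$ of diameter at least $\delta$ has an image under $Z$ of diameter at least $\epsilon$. Otherwise a Hausdorff limit of such curves would be a nontrivial continuum on which $Z$ is constant. That is impossible, since $Z$ is analytic and nonconstant on the connected set $\mathbb C\setminus\mathcal K'$. As $Z(w(z))=z$, uniform continuity follows.

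On $\{\eta\ge\epsilon/2\}$, pointwise convergence and equicontinuity give $\hat w-w\to0$ uniformly. Starting there, decrease $\eta$ with $x$ fixed. As long as $|\hat w-w|\le3\delta$, we have $\hat w\in\Omega'$, and Lemma 2 gives $Z(\hat w)=z+o(1)$. The curves traced by $w$ and $\hat w$ then both have diameter less than $\delta$. Hence $|\hat w-w|\le2\delta+o(1)$, and by continuity the value $3\delta$ is never reached. Since $\delta$ is arbitrary, the lemma follows. ∎

Define

$$
\psi_n(w)=\int\frac{|w|^2}{|t-w|^2}\,d\varpi_n(t),
$$

with the integrand equal to one at $t=0$, and define $\psi$ from $\varpi$ in the same way. Then $\psi_n\to\psi$ uniformly on $\Omega'$, and

$$
\operatorname{Im}F_n(w)=\psi_n(w)\operatorname{Im}(-1/w). \tag{16}
$$

The same identity holds for $F$ and $\psi$. Stieltjes inversion shows that we may take $\Psi(x)=\psi(w(x+i0))$, which is continuous on $[-L,L]$.

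### D. Behavior of the sample eigenvectors

Divide the real line into a grid of intervals of length $M^{-0.9}$. Partition $\{1,\dots,M\}$ into *blocks*: the indices of the zero eigenvalues form one block, and the indices of the positive eigenvalues in each interval form another. Empty blocks are ignored. For a block $J$, let $X_J$ consist of the rows of $X$ in $J$, and put

$$
p_J=|J|/M,\qquad \Psi_J=X_J^*X_J/p_J .
$$

The numerical exponents below are chosen only for convenience.

**Lemma 6.** *The grid can be positioned deterministically so that, for some deterministic $\epsilon_n\to0$, the following hold w.h.p.*

*(a) There are at most $CM^{0.9}$ blocks, and each block of positive eigenvalues has at most $M^{0.76}$ elements.*

*(b) $M\|X_i\|^2\le M^{0.01}$ for all $i$.*

*(c) $M^{-1}\sum_J\sum_{i\in J}\|\Psi_J-\Psi(\lambda_i)\|^2\le\epsilon_n$.*

*Proof.* (a) The bound on the number of blocks follows from $\|\Lambda\|\le L$. The imaginary part of (11), together with (9), gives

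$$
\frac1M\sum_i\frac{\lambda_i\eta}{|\lambda_i-z|^2}\le C.
$$

Taking $\eta=M^{-0.9}$ shows that each interval holds at most $CM^{0.6}$ eigenvalues exceeding $M^{-1/2}$.

For the smaller positive eigenvalues, use $K_0\ge\Xi\Xi^*/(CM)$, where both sides have the same rank. Reduce the shorter dimension of $\Xi$ by $\lceil M^{3/4}\rceil$. The resulting nonsingular Wishart matrix has at least $M^{3/4}$ more degrees of freedom than its order, so its inverse has expected trace at most $CM^{1/4}$. It therefore has $O_P(M^{3/4})$ eigenvalues below $CM^{1/2}$. By interlacing, $K_0$ has $O_P(M^{3/4})$ eigenvalues in $(0,M^{-1/2}]$.

(b) Let $v_i$ be the $i$th column of $V$. At $z=\lambda_i+iM^{-0.995}$, (9) gives

$$
|v_i^*\xi_j|^2\le M\eta\operatorname{Im}\Gamma_{jj}\le CM^{0.005}.
$$

We have $Y_i=\sum_j(v_i^*\xi_j)b_j+v_i^*\Xi_0(I-b^*b)^{1/2}$. The signs of the $\xi_j$ can be randomized without changing $(K_0,V)$. Hoeffding's inequality and the Gaussian tail bound give $\max_i\|Y_i\|^2\le M^{0.005}\log^2M$ w.h.p. Since $Y^*Y/M\to I$, (b) follows.

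(c) Take $\eta=M^{-0.95}$ and convolve $\mu_n$ and $\nu_n$ with the Cauchy law of scale $\eta$. Averaged over the position of the grid, the fraction of a point mass that leaves its interval is at most $CM^{-0.05}\log M$. By Fubini's theorem, there is a deterministic position for which convolution changes the interval masses of $\mu_n$ and $\nu_n$ by a total of $O_P(M^{-0.05}\log M)$.

By (16), the convolved measures have densities

$$
\pi^{-1}\operatorname{Im}\mathfrak m_n
\qquad\text{and}\qquad
\pi^{-1}\big(\psi_n(\hat w)\operatorname{Im}\mathfrak m_n+\operatorname{Im}e\big).
$$

Since $\int\operatorname{Im}\mathfrak m_n\,dx=\pi$, Lemma 5 and (10) give $\int_{-L}^L\|e(x+i\eta)\|\,dx=O_P(M^{-0.025}\log^2M)$.

Let $\widetilde\Psi_J$ be the average of $\psi_n(\hat w)$ over the interval of $J$, with weight $\operatorname{Im}\mathfrak m_n$. By Lemma 5, $\widetilde\Psi_J-\Psi(\lambda_i)\to0$ uniformly over $J$ and $i\in J$, in probability. The preceding estimates show that w.h.p.

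$$
\sum_Jp_J\big\|\,|J|^{-1}Y_J^*Y_J-\widetilde\Psi_J\big\|\le M^{-0.02}.
$$

Here the interval containing zero may consist of two blocks; by (a) and (b), separating them costs only $O(M^{-0.23})$. Each norm in the sum is at most $M^{0.01}$. The same sum with squared norms is therefore at most $M^{-0.01}$. Since $Y^*Y/M\to I$, (c) follows. ∎

The next lemma is the key step. Let $\pi_\Lambda$ be the conditional law of $X$ given $\Lambda$. Let $\pi_\Lambda^{\rm s}$ be the law obtained from it by applying an independent Haar rotation $O_J$ to the rows in each block. Write $\mathrm{KL}$ for relative entropy.

**Lemma 7.** *For almost every $\Lambda$ satisfying Lemma 6(a),*

$$
\mathrm{KL}(\pi_\Lambda\,\|\,\pi_\Lambda^{\rm s})\le CM^{0.86}.
$$

*Proof.* All laws in this proof are conditional on $\Lambda$. With respect to Haar measure, $U_0$ has density proportional to

$$
\exp\Big(-\frac{\beta M}2\operatorname{tr}\big(\Sigma_B^{-1}U_0DD^*U_0^*\big)\Big).
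$$

Put $h=\mathbb E[U_0^*\Sigma_B^{-1}U_0]$. For any fixed $n\times n$ rotation $\widetilde O$, the relative entropy between the laws of $U_0$ and $U_0\widetilde O$ is

$$
\mathrm{KL}(U_0\,\|\,U_0\widetilde O)=\frac{\beta M}2\operatorname{tr}\big[h\,(\widetilde O^*DD^*\widetilde O-DD^*)\big]. \tag{17}
$$

This is nonnegative. Taking $\widetilde O$ to be a transposition gives $(h_{ii}-h_{jj})(\lambda_j-\lambda_i)\ge0$. The positive eigenvalues are almost surely distinct, so $h_{ii}$ is monotone along them. Since $0\le h_{ii}\le C$, its oscillations over the blocks of positive eigenvalues satisfy

$$
\sum_J\operatorname{osc}_{i\in J}h_{ii}\le C. \tag{18}
$$

Given $O=\bigoplus_JO_J$, let $\widetilde O$ have the same blocks on the positive eigenvalues and be the identity elsewhere. Let $\lambda_J$ and $h_J$ be the block averages of $\lambda_i$ and $h_{ii}$. By (18), the average of (17) over $O$ is

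$$
\frac{\beta M}2\sum_J\sum_{i\in J}(h_{ii}-h_J)(\lambda_J-\lambda_i)
\le CM\cdot M^{0.76}\cdot M^{-0.9}=CM^{0.86}.
$$

To pass from $U_0$ to $X$, note that

$$
Y=\sqrt M\,D^*U_0^*\Sigma_B^{-1/2}b+\Xi_1(I-b^*b)^{1/2}, \tag{19}
$$

where $\Xi_1=V^*\Xi_0$ is standard Gaussian and independent of $U_0$. The matrix $O^*Y$ has the same representation with $U_0\widetilde O$ in place of $U_0$ and $O^*D^*\widetilde O$ in place of $D^*$. Moreover, $\|O^*D^*\widetilde O-D^*\|^2\le M^{-0.9}$ and $I-b^*b\ge I/C$. The chain rule and the formula for a Gaussian shift give

$$
\mathrm{KL}\big((U_0,Y)\,\|\,(U_0\widetilde O,O^*Y)\big)\le\mathrm{KL}(U_0\,\|\,U_0\widetilde O)+CM^{0.1}.
$$

By data processing, this bounds $\mathrm{KL}(X\,\|\,O^*X)$. Average over $O$ and use convexity of relative entropy in its second argument. ∎

Let $\mathcal G$ be the set of frames that satisfy Lemma 6(b), Lemma 6(c) and

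$$
d\pi_\Lambda/d\pi_\Lambda^{\rm s}\le\exp(M^{0.9}). \tag{20}
$$

The positive part of a log likelihood ratio has mean at most $\mathrm{KL}+1$. By Lemmas 6 and 7 and Markov's inequality, there are sets of *good* $\Lambda$, of probability tending to one, on which $\|\Lambda\|\le L$, Lemma 6(a) holds, and, uniformly, $\mu_n\to\mu$ and $\pi_\Lambda(\mathcal G)\to1$.

Let $\pi_{\mathcal G}$ be the restriction of $\pi_\Lambda$ to $\mathcal G$. Because the singular vectors were chosen uniformly, $\pi_\Lambda$ is invariant under multiplying rows by scalars of modulus one. The same is true of $\pi^{\rm s}_\Lambda$ and of the conditions defining $\mathcal G$, and hence of $\pi_{\mathcal G}$.

### E. The second moment of the likelihood ratio

Restrict $\mathbb P$ to the event that $\Lambda$ is good and $X\in\mathcal G$. This removes mass $o(1)$. Let $\mathcal L$ be the density of the resulting law of $(\Lambda,E)$ with respect to $\mathbb Q$.

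**Lemma 8.** $\displaystyle\limsup_n\mathbb E_{\mathbb Q}\mathcal L^2\le\det(I-\mathcal D)^{-\beta/2}=e^{\mathsf d^2}$.

*Proof.* It suffices to prove the bound conditionally, along an arbitrary sequence of good $\Lambda$.

*Step 1: an exact formula.* For a $k\times k$ contraction $q$, put $\Theta(q)=-\log\det(I-q^*q)$. For $d\ge2k$, the $k\times k$ corner of a Haar rotation of order $d$ has density [22]

$$
\zeta_d\,\det(I-q^*q)^{\beta(d-2k+1)/2-1}. \tag{21}
$$

The normalizing constant $\zeta_d$ is defined for real $d\ge2k$. By Laplace's method it is asymptotic to a constant times $d^{\beta k^2/2}$.

By (19), $\pi_{\mathcal G}$ has a density $f$ with respect to the uniform law on frames. The value $\mathcal L(\Lambda,E)$ is the average of $f$ over the frames in $E$. So its second moment is $\mathbb Ef(X)f(X')$, where $X,X'$ are independent uniform frames in a common uniform space $E$.

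The law of this pair is rotation invariant, and hence is determined by the law of $q=X^*X'$. That law is (21) with $d=m$. For two unrelated uniform frames it is (21) with $d=M$. Therefore

$$
\mathbb E_{\mathbb Q}[\mathcal L^2\mid\Lambda]
=\frac{\zeta_m}{\zeta_M}\iint e^{\beta N\Theta(q)/2}\,d\pi_{\mathcal G}(X)\,d\pi_{\mathcal G}(X'),
\qquad\frac{\zeta_m}{\zeta_M}\to\rho^{\beta k^2/2}. \tag{22}
$$

By Lemma 6(c) and the continuity of $\Psi$, uniformly for $X,X'\in\mathcal G$,

$$
\sum_Jp_J\,\Psi_J\otimes\overline{\Psi_J'}\ \to\
\mathcal V_\infty:=\int\Psi\otimes\overline\Psi\,d\mu=I+\frac\rho{1-\rho}\mathcal D. \tag{23}
$$

This matrix is positive semidefinite, so

$$
(1-\rho)\|\mathcal V_\infty\|=1-\rho+\rho\Delta<1. \tag{24}
$$

*Step 2: large overlaps.* We show that the region $\|q\|_F>M^{-0.03}$ contributes $o(1)$ to (22). By (20), at the cost of a factor $\exp(2M^{0.9})$, we may assume that $X$ and $X'$ are independently and uniformly rotated within blocks. We condition on their block matrices, which satisfy Lemma 6(c) and $\|\Psi_J\|,\|\Psi_J'\|\le M^{0.01}$.

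Delete the rows in blocks with fewer than $d_0$ elements, where the constant $d_0$ is chosen below. These rows have total squared norm at most $CM^{-0.09}$. Restore orthonormality by multiplying each frame on the right by the inverse square root of its Gram matrix, and mark the resulting quantities with hats.

The number $\det(I-q^*q)$ is the Gram determinant of $[X\ X']$, and deleting rows can only decrease a Gram determinant. Hence

$$
\Theta(q)\le\Theta(\hat q)+CM^{-0.09},\qquad\|q-\hat q\|_F\le CM^{-0.09}. \tag{25}
$$

Summing over the remaining blocks, we have

$$
\hat q=\sum_Jp_J\,\hat\Psi_J^{1/2}R_J\,\hat\Psi_J'^{\,1/2},\qquad
\sum_Jp_J\hat\Psi_J=\sum_Jp_J\hat\Psi_J'=I,
$$

where the $R_J$ are independent and have law (21) with $d=|J|$.

Consider the linear map $(R_J)\mapsto\hat q$ on complex matrices. Give its range the Schatten norm $\|\cdot\|_s$ and its domain the norm $(\sum_Jp_J\|R_J\|_s^s)^{1/s}$. For $s=\infty$ the map is a contraction, by Cauchy–Schwarz. For $s=2$, composing it with its adjoint gives $G\mapsto\sum_Jp_J\hat\Psi_JG\hat\Psi_J'$. Its squared norm is therefore

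$$
r_n=\Big\|\sum_Jp_J\,\hat\Psi_J\otimes\overline{\hat\Psi_J'}\Big\| .
$$

Only $o(M)$ rows were deleted, so $r_n\to\|\mathcal V_\infty\|$ as in (23). By the Riesz–Thorin theorem for Schatten norms [26], the norm for $s=2\ell$ is at most $r_n^{1/(2\ell)}$. Since $\Theta(q)=\sum_{\ell\ge1}\|q\|_{2\ell}^{2\ell}/\ell$, we obtain

$$
\Theta(\hat q)\le r_n\sum_Jp_J\,\Theta(R_J). \tag{26}
$$

By (24), there are $\epsilon>0$ and $\vartheta<1$, not depending on $d_0$, with $(N+\epsilon M)r_n\le\vartheta M$ for large $n$. In the region under study, $\Theta(\hat q)\ge\|\hat q\|_F^2\ge M^{-0.06}/4$. So (25) and (26) give

$$
N\Theta(q)\le CM^{0.91}-\frac\epsilon4M^{0.94}+\vartheta\sum_J|J|\,\Theta(R_J).
$$

Take $d_0\ge2k/(1-\vartheta)$. By (21),

$$
\mathbb E\,e^{\beta\vartheta|J|\Theta(R_J)/2}=\zeta_{|J|}/\zeta_{(1-\vartheta)|J|}\le C.
$$

There are at most $CM^{0.9}$ blocks. The region therefore contributes at most $\exp(CM^{0.91}-M^{0.94}/C)$, which tends to zero.

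*Step 3: the covariance of a small overlap.* Define

$$
\mathcal V=M\sum_iX_i^*X_i\otimes\overline{X_i'^{\,*}X_i'} .
$$

Fix $X'\in\mathcal G$ and rotate $X$ uniformly within blocks. The mean of $\mathcal V$ is then the left side of (23).

By polarization, each entry of the contribution of block $J$ is a bounded linear combination of terms $u^*O_J^*GO_Ju$. Here $\|u\|^2\le Cp_J\|\Psi_J\|$, and $G$ is diagonal with $\|G\|\le M^{0.01}$ by Lemma 6(b). By concentration on the sphere, each centered term is subgaussian with variance parameter at most

$$
CM^{0.02}p_J^2\|\Psi_J\|^2/|J|=CM^{-0.98}p_J\|\Psi_J\|^2 .
$$

The blocks are independent, and $\sum_Jp_J\|\Psi_J\|^2\le C$ by Lemma 6(c). So $\mathcal V$ differs from the left side of (23) by more than $M^{-0.01}$ with probability at most $C\exp(-M^{0.96}/C)$.

When $\|q\|_F\le M^{-0.03}$, the integrand in (22) is at most $\exp(CM^{0.94})$. In view of (20), this exceptional event contributes $o(1)$. Outside it, $\mathcal V\to\mathcal V_\infty$ uniformly.

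*Step 4: small overlaps.* Multiply the rows of $X'$ by independent uniform signs, or phases when $\beta=2$, denoted $\varepsilon_i$. This preserves $\pi_{\mathcal G}$, the matrix $\mathcal V$ and the exceptional event. It turns $\sqrt Mq$ into $\sqrt M\sum_i\varepsilon_iX_i^*X_i'$, a vector with $k^2$ entries and covariance $\mathcal V$.

Since $\mathbb Ee^{\operatorname{Re}(a\varepsilon_i)}\le e^{|a|^2/(2\beta)}$, for every $G$ we have

$$
\mathbb E_\varepsilon\exp\big(\operatorname{Re}\langle G,\sqrt Mq\rangle\big)\le\exp\big(\langle G,\mathcal VG\rangle/(2\beta)\big).
$$

Integrate over $G$ with independent real coordinates of law $\mathcal N(0,\beta t)$. When $t\|\mathcal V\|<1$ this gives

$$
\mathbb E_\varepsilon\exp\big(\beta tM\|q\|_F^2/2\big)\le\det(I-t\mathcal V)^{-\beta/2}.
$$

For $\|q\|_F\le M^{-0.03}$ we have $N\Theta(q)\le tM\|q\|_F^2$, with $t=(N/M)/(1-M^{-0.06})\to1-\rho$. This value is admissible for large $n$ by (24). Hence the upper limit of (22) is at most

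$$
\rho^{\beta k^2/2}\det\big(I-(1-\rho)\mathcal V_\infty\big)^{-\beta/2}=\det(I-\mathcal D)^{-\beta/2}.\qquad∎
$$

### F. Proofs of Theorems 2 and 3

*Attainability when $\Delta<\infty$.* This part does not use Assumption 2. Consider

$$
T=\sum_{\ell\le\ell_0}\frac{\beta}{2\ell\rho^\ell}\,\widetilde T_\ell(p).
$$

By Lemma 3, $T$ converges to some $\mathcal N(0,v)$ under $\mathbb Q$ and to some $\mathcal N(a,v)$ under $\mathbb P$. If $v>0$, the detector that compares $T$ with its conditional upper $\alpha$ quantile has level $\alpha$ and limiting detection probability $\Phi(a/\sqrt v-z_\alpha)$.

Polynomials are dense in $L^2(\mu)$. As $p\to\Psi$,

$$
v_\ell\to\frac{2\ell}\beta\rho^{2\ell}\operatorname{tr}\mathcal D^\ell,\qquad
a_\ell\to\rho^\ell\operatorname{tr}\mathcal D^\ell,\qquad
a,v\to\frac\beta2\sum_{\ell\le\ell_0}\frac{\operatorname{tr}\mathcal D^\ell}\ell. \tag{27}
$$

Because the $v_\ell$ are variances, $\operatorname{tr}\mathcal D^\ell\ge0$ for every $\ell$. Taking large odd $\ell$ shows that $\|\mathcal D\|=\Delta$.

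As $\ell_0\to\infty$, the last sum in (27) therefore tends to $\mathsf d^2$ if $\Delta<1$, and to infinity if $\Delta\ge1$. A diagonal choice of $(p,\ell_0)$ attains the limits in Theorem 2. If $\mathcal D=0$, the constant detector $\varphi=\alpha$ does so.

*Theorem 3 and the case $\Delta=\infty$.* For a nonconstant polynomial $p$, set

$$
R(p)=\Big(\frac{1-\rho}\rho\Big)^{1/2}
\frac{\big\|\int d\nu\otimes\overline{p^\circ}\big\|}{\big\|\int p^\circ\otimes\overline{p^\circ}\,d\mu\big\|^{1/2}} .
$$

If $1<\Delta<\infty$, then $R(p)\to\sqrt\Delta$ as $p\to\Psi$. If $\Delta=\infty$, the Riesz representation theorem shows that $p\mapsto\int p\,d\nu$ is unbounded on scalar polynomials with the $L^2(\mu)$ norm, so $R$ is unbounded. In either case $R(p^{(j)})>1$ for some $j$.

Both matrices in the definition of $R$ are Hermitian. For this polynomial and even $\ell$, Lemma 3 therefore gives

$$
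a_\ell/\sqrt{v_\ell}\ge R(p^{(j)})^\ell/(C\sqrt\ell).
$$

The normal quantile corresponding to step 3 of Algorithm 1 is $O(\sqrt{\log\ell})$ for fixed $j$. Each fixed pair $(j,\ell)$ is used for all large $n$. Letting $n\to\infty$ and then $\ell\to\infty$ shows that the detection probability tends to one. This proves Theorem 3 and completes Theorem 2(i).

*The converse in Theorem 2(ii).* For $R_0>0$, let $f(y)=\min(e^{y-\mathsf d^2/2},R_0)$. Since $f$ is bounded, $\mathbb E_{\mathbb Q}[\mathcal Lf(T)]=\mathbb E_{\mathbb P}f(T)+o(1)$. With $\xi$ a standard real normal variable, Lemmas 3 and 8 give

$$
\limsup_n\mathbb E_{\mathbb Q}\big(\mathcal L-f(T)\big)^2
\le e^{\mathsf d^2}-2\,\mathbb Ef(a+\sqrt v\,\xi)+\mathbb Ef(\sqrt v\,\xi)^2 .
$$

By (27), we may let $a,v\to\mathsf d^2$ and then $R_0\to\infty$. The right side then tends to $e^{\mathsf d^2}-2e^{\mathsf d^2}+e^{\mathsf d^2}=0$.

Let $\varphi$ be any sequence of level $\alpha$ detectors. By Lemma 1(c), we may replace each by its conditional expectation given $(\Lambda,E)$. By Lemma 1(a), for every $s>0$,

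$$
\mathbb E_{\mathbb P}\varphi\le\mathbb E_{\mathbb Q}[\mathcal L\varphi]+o(1)
\le s\alpha+\mathbb E_{\mathbb Q}\big(f(T)-s\big)_++\|\mathcal L-f(T)\|_{L^2(\mathbb Q)}+o(1).
$$

Take $s=\exp(\mathsf dz_\alpha-\mathsf d^2/2)$ and pass to the same limits. This yields

$$
\limsup_n\mathbb E_{\mathbb P}\varphi\le s\alpha+\mathbb E\big(e^{\mathsf d\xi-\mathsf d^2/2}-s\big)_+=\Phi(\mathsf d-z_\alpha).
$$

The sequence $B\to\rho I$ was arbitrary, so Lemma 1(b) gives the same bound for $P_{\rm av}(\varphi)$. ∎
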